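\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Cycle-free monoids are coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monoid $S$ is called {\em right coherent} when finite presentability of right $S$-acts is inherited by finitely generated subacts, and {\em coherent} when the same also holds for left acts. Gould, Hartmann and Ru\v{s}kuc proved that free monoids are coherent. We show that every monoid with a left cycle-free presentation, in the sense of Adian, is right coherent. We deduce that every left cancellative one-relation monoid is right coherent, which is a counterpart for monoids of the coherence of one-relator groups, and we show that left cancellativity cannot be omitted. For presentations that are cycle-free on both sides we also prove that the monoid algebra over any field is coherent and embeds in a division ring.
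\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:ip}

Coherency is a finiteness condition on the representations of a monoid by mappings of sets. A monoid $S$ is {\em right coherent} if, whenever $A$ is a finitely presented right $S$-act, the finitely generated subacts of $A$ are again finitely presented. There is a dual notion of {\em left coherency}, and a monoid with both properties is {\em coherent}. Replacing acts by modules gives the classical definition for rings \cite{chase}. By the work of Wheeler \cite{wheeler}, right coherency of $S$ is exactly what is needed for the theory of right $S$-acts to have a model companion; see also \cite{gould}.

The basic problem, going back to \cite{gould}, is to decide which of the main classes of infinite monoids are coherent. Groups and free commutative monoids are coherent \cite{gould}, and Gould, Hartmann and Ru\v{s}kuc \cite{GHR} proved that free monoids are. Right coherency has since been established for free left ample monoids \cite{GH} and for several classes of regular monoids \cite{DGHRZ}. It fails for the direct square of a free monoid of rank three \cite{DGHRZ}, for non-monogenic free inverse monoids \cite{GH}, and in many other cases \cite{BGR,GJ}. The positive results all concern monoids whose structure is explicitly known.

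For groups and rings, much of the interest has been in deducing coherency from the shape of a presentation. Free rings are coherent by a theorem of Choo, Lam and Luft \cite{CLL}. Piontkovski proved coherency for algebras whose Gr\"obner bases have suitably restricted overlaps \cite{P01}, and graded coherency for algebras with one homogeneous quadratic relation \cite{P08}. Jaikin-Zapirain and Linton \cite{JL} settled a problem of Baumslag by showing that finitely generated subgroups of one-relator groups are finitely presented, and they proved that the algebras of these groups are coherent in characteristic zero. Our aim is to obtain results of this kind for monoids.

Consider a monoid presentation
\begin{equation}\label{eq:pres}
S=\langle \Omega\mid u_r=v_r\ (r\in I)\rangle,
\end{equation}
where $\Omega$ and $I$ may be infinite. If all the words $u_r,v_r$ are non-empty, the {\em left graph} of \eqref{eq:pres} has vertex set $\Omega$ and edge set $I$, the edge $r$ joining the first letters of $u_r$ and $v_r$. Following Adian \cite{adian}, we call the presentation {\em left cycle-free} if this graph is a forest; loops and multiple edges count as cycles. Last letters give the {\em right graph} and {\em right cycle-free} presentations, and {\em cycle-free} means both left and right cycle-free.

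\begin{Thm}\label{thm:main}
Every monoid with a left cycle-free presentation is right coherent.
\end{Thm}

The theorem of \cite{GHR} is the case $I=\emptyset$. Other cycle-free examples are the Baumslag--Solitar monoids $\langle a,b\mid a^mb=ba^n\rangle$ and the monoids $\langle a,b\mid a^m=b^n\rangle$, where $m,n\geq 1$, and the positive braid monoid on three strands. The left cycle-free class also contains the monoids to which Adian and Oganesian reduced the word problem for all one-relation monoids; see \cite{NB}. Our proof uses neither normal forms nor a solution of the word problem. For a single relation we obtain the following.

\begin{Thm}\label{thm:one}
Let $S=\langle\Omega\mid u=v\rangle$. If $S$ is left cancellative, or if one of $u,v$ is a (possibly empty) prefix of the other, then $S$ is right coherent. In particular, every cancellative one-relation monoid is coherent.

On the other hand, the monoid $\langle a,b,c\mid aaba=abac\rangle$ is right cancellative and left coherent, but is not right coherent.
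\end{Thm}

When both graphs are forests, coherency holds for the monoid algebra as well.

\begin{Thm}\label{thm:ring}
Let $S$ have a cycle-free presentation and let $K$ be any field. Then $K[S]$ is coherent and embeds in a division ring.
\end{Thm}

These theorems are proved in Sections~\ref{sec:main}, \ref{sec:one} and~\ref{sec:ring}. In Section~\ref{sec:comments} we show that Theorem~\ref{thm:ring} has no one-sided version.

Several ideas are borrowed from elsewhere. We approximate acts by finite graphs as in Stephen's procedure \cite{stephen}, and we describe the boundary of a subact by an analogue of Dunwoody's tracks \cite{dunwoody}. Our Euler characteristic estimates are in the spirit of Wise's non-positive immersions \cite{wise}. In Section~\ref{sec:ring} finite graphs are replaced by families of vector spaces, as in Friedman's sheaves on graphs \cite{friedman}. The plan of showing that a projective module of relations is finitely generated by bounding its rank is that of \cite{JL}. There the rank comes from a division ring, which is available in characteristic zero for all locally indicable groups \cite{JLA}; here the division ring is obtained only at the end.

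We finish this section by fixing some conventions. Acts and modules are right acts and right modules. We use Adian's theorem \cite{adian} that a monoid with a left (right) cycle-free presentation is left (right) cancellative. It is usually stated for finite presentations, and the general case follows because any one equality is derived from finitely many relations.

An act over the monoid \eqref{eq:pres} is an $\Omega^*$-act in which $au_r=av_r$ for all $a$ and $r$. For a set $P$, the elements $pw$ of the free $\Omega^*$-act $P\Omega^*$ are called {\em terms}. If $H$ is a set of pairs of terms, then $\langle P\mid H\rangle$ denotes the $S$-act with generators $P$ and relations $H$. Two terms have the same value in this act exactly when they are connected by a sequence of {\em elementary steps}
\[
fu_rt\leftrightarrow fv_rt\qquad\text{or}\qquad ct\leftrightarrow dt,
\]
where $f$ is a term, $r\in I$, $(c,d)\in H$ and $t\in\Omega^*$.

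Graphs may have loops and multiple edges. The {\em excess} of a finite graph is its number of edges minus its number of vertices. Its {\em cycle rank} is its excess plus its number of components; the cycle rank does not increase on passing to a subgraph. Every non-empty finite set of edges of a forest has a {\em leaf}, that is, a vertex incident with exactly one of them.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For the moment let \eqref{eq:pres} be an arbitrary presentation. Let $A=\langle P\mid H\rangle$ with $P$ and $H$ finite, and write $[f]$ for the value in $A$ of a term $f$. Let $B$ be a non-empty finitely generated subact of $A$. After adding finitely many generators and relations, we may assume that $B$ is generated by the values of the elements of
\[
P_B=\{p\in P:[p]\in B\}.
\]

An {\em entrance} is a pair $(a,x)\in (A\setminus B)\times\Omega$ with $ax\in B$. Suppose that $a\in A\setminus B$, $w\in\Omega^*$ and $aw\in B$. Since $B$ is a subact, there is a unique factorisation $w=w'xt$ such that $e=(aw',x)$ is an entrance. We say that $(a,w)$ {\em enters at $e$ with tail $t$}.

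\begin{Def}\label{def:track}
The {\em track} of $B$ is the graph $T$ whose vertices are the entrances and whose edges are the pairs $(a,r)\in(A\setminus B)\times I$ with $au_r\in B$. If $(a,u_r)$ enters at $e$ with tail $t$, and $(a,v_r)$ enters at $e'$ with tail $t'$, then the edge $(a,r)$ joins $e$ to $e'$ and {\em carries the equation} $et=e't'$.

A {\em solution} of a subgraph $T'$ of $T$ in an $S$-act $C$ is a map $\sigma$ from the vertices of $T'$ to $C$ such that $\sigma(e)t=\sigma(e')t'$ for every equation $et=e't'$ carried by an edge of $T'$.
\end{Def}

Let $E_H$ be the finite set of entrances at which the pairs $([p],w)$ enter, where $pw$ runs over the terms occurring in $H$ with $p\notin P_B$ and $[pw]\in B$.

\begin{Lem}\label{lem:criterion}
Let $T_0$ be a subgraph of $T$ that contains $E_H$, has finitely many vertices, and carries only finitely many distinct equations. Suppose that every solution of $T_0$ in a non-empty $S$-act $C$ extends to a solution of $T$ in some $S$-act containing $C$. Then $B$ is finitely presented.
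\end{Lem}

\begin{proof}
For each vertex $e=(a,x)$ of $T_0$ choose a term $f_e\in P_B\Omega^*$ with $[f_e]=ax$. Let $c=pw$ be a term occurring in $H$ with $[c]\in B$. Put $\bar c=c$ if $p\in P_B$. Otherwise put $\bar c=f_et$, where $([p],w)$ enters at $e$ with tail $t$. Let $C$ be the $S$-act with generators $P_B$ and the finitely many relations
\begin{align*}
\bar c&=\bar d &&\text{for $(c,d)\in H$ with $[c]\in B$},\\
f_et&=f_{e'}t' &&\text{for each equation $et=e't'$ carried by $T_0$}.
\end{align*}
We write $[f]_C$ for values in $C$. These relations hold in $B$, so there is a surjective morphism $\phi:C\to B$ with $\phi([f]_C)=[f]$. We show that $\phi$ is injective.

The map $e\mapsto [f_e]_C$ is a solution of $T_0$. Extend it to a solution $\sigma$ of $T$ in an $S$-act $D\supseteq C$. Make the disjoint union $A'=(A\setminus B)\sqcup D$ into an $\Omega^*$-act by keeping the action on $D$ and setting, for $a\in A\setminus B$ and $x\in\Omega$,
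\[
a\cdot x=\begin{cases} ax&\text{if } ax\notin B,\\ \sigma(a,x)&\text{if } ax\in B.\end{cases}
\]
Then $a\cdot w=aw$ if $aw\notin B$, while $a\cdot w=\sigma(e)t$ if $(a,w)$ enters at $e$ with tail $t$. As $\sigma$ is a solution of $T$, we have $a\cdot u_r=a\cdot v_r$ for all $r$. Thus $A'$ is an $S$-act.

Send $p\in P$ to $[p]_C$ if $p\in P_B$, and to $[p]$ otherwise. A term $c$ occurring in $H$ then has value $[c]$ in $A'$ if $[c]\notin B$, and value $[\bar c]_C$ if $[c]\in B$. So the relations $H$ hold, and we obtain a morphism $\psi:A\to A'$. The composite $\psi\circ\phi$ fixes the generators of $C$, and is therefore the inclusion of $C$ in $A'$. Hence $\phi$ is injective.
\end{proof}

For the rest of this section we assume that \eqref{eq:pres} is left cycle-free. The main task is to bound the excess of the finite subgraphs of $T$.

We work with finite directed graphs $X$ whose {\em arrows} are labelled by letters and which have distinguished vertices $\hat p$ $(p\in P)$, not necessarily distinct. A term $pw$ can be {\em read} in $X$ if there is a directed path from $\hat p$ with label $w$. Let $X_0$ be constructed as follows. Start with the vertices $\hat p$. For each $(c,d)\in H$ attach two new paths reading $c$ and $d$, and identify their terminal vertices.

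\begin{Def}\label{def:approx}
An {\em approximation} is a graph obtained from $X_0$ by finitely many of the following moves.
\begin{itemize}
\item[(M1)] For some $p\in P_B$, attach at $\hat p$ a path with any label, all its other vertices being new.
\item[(M2)] Given a path from $y$ to $z$ labelled by one of $u_r,v_r$, add a path from $y$ to $z$ labelled by the other, with new arrows and new interior vertices.
\item[(M3)] Identify two arrows that have the same initial vertex and the same label, and identify their terminal vertices.
\end{itemize}
An approximation is {\em folded} if (M3) cannot be applied to it.
\end{Def}

Each move gives a map of labelled graphs that respects the vertices $\hat p$. Any approximation becomes folded after finitely many moves (M3), and in a folded approximation a path is determined by its initial vertex and its label. By induction on the number of moves, there is a map $\pi$ from the vertices of an approximation to $A$ such that $\pi(\hat p)=[p]$, and $\pi(z)=\pi(y)x$ for each arrow from $y$ to $z$ labelled $x$.

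\begin{Lem}\label{lem:read}
Suppose that a term $f$ can be read in an approximation $X$ and that $[f]=[g]$. Then finitely many moves lead from $X$ to a folded approximation in which $f$ and $g$ can both be read and end at the same vertex.
\end{Lem}

\begin{proof}
We may assume that $X$ is folded and, by induction, that $f$ and $g$ differ by one elementary step. If the step exchanges $u_r$ and $v_r$, apply (M2) and fold. Otherwise $f=ct$ and $g=dt$, with $(c,d)$ or $(d,c)$ in $H$. The unique path reading $c$ is the image of a path of $X_0$ that has the same terminal vertex as a path reading $d$, so no move is needed.
\end{proof}

A vertex of an approximation $X$ is {\em inner} if it can be reached by a directed path, possibly empty, from some $\hat p$ with $p\in P_B$. Otherwise it is {\em outer}. An arrow is inner or outer according to its initial vertex. A {\em cell} consists of an index $r\in I$ and two paths labelled $u_r$ and $v_r$ with the same initial vertex and the same terminal vertex. Consider the least equivalence relation on arrows under which, for every cell, the last arrows of its two paths are equivalent. We refer to its equivalence classes simply as {\em classes}. All arrows in a class have the same terminal vertex. Put
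\[
\beta(X)=(\text{number of classes})-(\text{number of vertices}),
\]
and let $n_0$ be the number of vertices of $X_0$.

\begin{Lem}\label{lem:invariants}
For every approximation $X$ we have $\beta(X)\leq\beta(X_0)$, and at most $n_0$ outer vertices of $X$ have no outgoing arrow.
\end{Lem}

\begin{proof}
Moves take cells to cells, so equivalent arrows remain equivalent. A move (M1) adds equally many vertices and arrows. A move (M2) adds $\ell-1$ vertices and $\ell$ arrows for some $\ell\geq1$, and the last new arrow is equivalent to an old one. A move (M3) does not increase the number of classes, and lowers the number of vertices by at most one. If it does lower it, then the two arrows had different terminal vertices, so two different classes have been merged. Hence no move increases $\beta$.

A vertex created by (M1) is inner, and a vertex created by (M2) has an outgoing arrow. Both properties survive later moves. So an outer vertex with no outgoing arrow is the image of a vertex of $X_0$.
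\end{proof}

We now count cells twice, first by where they begin and then by where they end.

\begin{Lem}\label{lem:bound}
Every finite subgraph of $T$ has excess at most $N=n_0+\beta(X_0)+|P_B|$.
\end{Lem}

\begin{proof}
Let $X$ be any folded approximation. Write $O$ for its set of outer vertices, $E$ for its set of outer arrows, and $Z$ for its set of cells with outer initial vertex. Suppose that $y\in O$ has $d\geq1$ outgoing arrows. Since $X$ is folded, the cells beginning at $y$ have distinct indices $r$. These indices are edges of the left graph with both ends among the $d$ labels at $y$. The left graph is a forest, so there are at most $d-1$ such cells. Summing over $O$ and using Lemma~\ref{lem:invariants}, we obtain
\begin{equation}\label{eq:count}
|Z|\leq |E|-|O|+n_0.
\end{equation}

Let $\Delta$ be the graph with vertex set $E\sqcup\{*\}$ and edge set $Z$, in which a cell joins the last arrows of its two paths, any inner arrow being replaced by $*$. A cell that is not in $Z$ has only inner arrows. Therefore the components of $\Delta$ not containing $*$ correspond to the classes that consist entirely of outer arrows.

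Let $j$ be the number of inner vertices. Each of them, apart from the $\hat p$ with $p\in P_B$, is the terminal vertex of an inner arrow. So at least $j-|P_B|$ of the $\beta(X)+|O|+j$ classes contain an inner arrow. It follows that $\Delta$ has at most $1+\beta(X_0)+|O|+|P_B|$ components. By \eqref{eq:count}, its cycle rank is at most
\begin{equation}\label{eq:rank}
|Z|-(|E|+1)+1+\beta(X_0)+|O|+|P_B|\leq N.
\end{equation}

Now let $T'$ be a finite subgraph of $T$ with $m$ edges and $n$ vertices. We may assume that it has no isolated vertices. Let $Y$ be the finite set of pairs $(aw,x)$, where $(a,r)$ is an edge of $T'$, $x\in\Omega$, and $wx$ is a prefix of $u_r$ or $v_r$. The vertices of $T'$ are exactly the entrances that lie in $Y$. For each $b\in A$ fix a term $g_b$ with value $b$, taking $g_b\in P_B\Omega^*$ when $b\in B$.

Starting from $X_0$, use (M1) to make $g_{au_r}$ readable for every edge $(a,r)$ of $T'$. Then work backwards along each $u_r$ and $v_r$, applying Lemma~\ref{lem:read} to the terms $g_{bx}$ and $g_bx$ for each $(b,x)\in Y$ in turn. We arrive at a folded approximation $X$ with the following property. For every $(b,x)\in Y$ the terms $g_b$ and $g_{bx}$ can be read, ending at vertices $y_b$ and $y_{bx}$ say, and there is an arrow labelled $x$ from $y_b$ to $y_{bx}$.

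Since $\pi(y_b)=b$, the vertices $y_b$ are distinct. Moreover, $y_b$ is inner if and only if $b\in B$, by the choice of $g_b$ and because $\pi$ maps inner vertices into $B$. Hence the edges of $T'$ give $m$ distinct cells in $Z$, and the vertices of $T'$ give $n$ distinct arrows in $E$. Each last arrow of one of these cells is either inner or one of these $n$ arrows. Together with $*$ we thus have a subgraph of $\Delta$ with $m$ edges and $n+1$ vertices. Its cycle rank is at least $m-n$, and \eqref{eq:rank} gives $m-n\leq N$.
\end{proof}

It remains to produce the subgraph required by Lemma~\ref{lem:criterion}. By Lemma~\ref{lem:bound}, among the finite subgraphs of $T$ containing $E_H$ there is one of greatest excess. Call it $T_0$.

\begin{Lem}\label{lem:extend}
Every solution $\sigma$ of $T_0$ in a non-empty $S$-act $C$ extends to a solution of $T$ in an $S$-act containing $C$.
\end{Lem}

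\begin{proof}
Let $D$ be the $S$-act of all maps $\delta:S\to C$, with $(\delta s)(s')=\delta(ss')$. We embed $C$ in $D$ by sending $c$ to the map $s\mapsto cs$. Constant maps are fixed by every element of $S$. Furthermore, for any $\delta\in D$ and $t\in S$ there is $\delta'\in D$ with $\delta't=\delta$. Indeed, $S$ is left cancellative, so we may put $\delta'(ts)=\delta(s)$ and define $\delta'$ arbitrarily outside $tS$.

Let $T_1$ be the union of the components of $T$ that meet $T_0$. For each vertex $e$ of $T_1$ outside $T_0$, select an edge joining $e$ to a vertex nearer to $T_0$. Every edge of $T_1$ is either selected or in $T_0$. For if some edge were neither, we could add it to $T_0$, along with the paths of selected edges from its ends to $T_0$, and the excess would rise by one.

We define $\sigma$ on $T_1$ by induction on the distance from $T_0$. The edge selected for $e$ carries an equation $et=e't'$ in which $\sigma(e')$ is already defined, and we choose $\sigma(e)\in D$ with $\sigma(e)t=\sigma(e')t'$. Finally, we send all vertices outside $T_1$ to one and the same constant map. The result is a solution of $T$.
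\end{proof}

By Lemmas~\ref{lem:criterion} and~\ref{lem:extend} the act $B$ is finitely presented. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

There is a second family of presentations for which the track is easy to control.

\begin{Lem}\label{lem:prefix}
Suppose that in \eqref{eq:pres} each $v_r$ is a prefix of $u_r$, and that only finitely many $r$ have $v_r$ non-empty. Then $S$ is right coherent.
\end{Lem}

\begin{proof}
Write $u_r=v_rw_r$, and let $A$, $B$ and $T$ be as at the start of Section~\ref{sec:main}. If $(a,r)$ is an edge of $T$, then $av_r\in B$. So $v_r$ is non-empty, and $(a,u_r)$ and $(a,v_r)$ enter at the same entrance $e$. The edge is therefore a loop, and it carries an equation $etw_r=et$ with $t$ a suffix of $v_r$. For each $e$ there are only finitely many such equations.

Let $T_0$ consist of $E_H$ and all the loops at its vertices. A solution of $T_0$ in $C$ extends to $T$ if we adjoin a fixed point to $C$ and send all other entrances to it. Now apply Lemma~\ref{lem:criterion}.
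\end{proof}

Let $S=\langle\Omega\mid u=v\rangle$, with $|v|\leq|u|$. If $v$ is a prefix of $u$, then Lemma~\ref{lem:prefix} applies. If $u$ and $v$ begin with different letters, then Theorem~\ref{thm:main} applies. In the remaining case $u=xu'$ and $v=xv'$ for a letter $x$ and distinct words $u',v'$. The word $v'$ is shorter than both $u$ and $v$, so it is equal in $S$ to no other word. Hence $u'\neq v'$ in $S$, and $S$ is not left cancellative. Together with its dual, this proves the first part of Theorem~\ref{thm:one}.

The presentation $\langle a,b,c\mid aaba=abac\rangle$ is right cycle-free. The monoid is therefore right cancellative, and it is left coherent by the dual of Theorem~\ref{thm:main}. The next lemma completes the proof.

\begin{Lem}\label{lem:example}
In $S=\langle a,b,c\mid aaba=abac\rangle$, the right ideal generated by $z=aba$ is not a finitely presented $S$-act.
\end{Lem}

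\begin{proof}
We must show that the right congruence $\rho=\{(s,s'):zs=zs'\}$ is not finitely generated. The defining relation says that $az=zc$, so for every $n$ we have
\[
zc^naba=a^nab\cdot aaba=a^nab\cdot abac=zc^nbac .
\]
Thus $(c^naba,c^nbac)\in\rho$. The word $c^naba$ contains neither side of the defining relation, so it is equal in $S$ to no other word.

Suppose that $\rho$ is generated by a finite symmetric set $G$ of pairs of words, the two words of each pair being distinct in $S$. Take $n$ greater than the lengths of all these words. Since $c^naba\neq c^nbac$ in $S$, there is $(s,s')\in G$ with $c^naba\in sS$. Then $s$ is a prefix of the word $c^naba$, so $s=c^i$ for some $i$. The words equal to $zc^i$ in $S$ are exactly the words $a^jzc^{i-j}$ with $0\leq j\leq i$, because this set is closed under applications of the relation. Only the one with $j=0$ begins with $z$. Hence $zs'=zs$ forces $s'=s$, a contradiction.
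\end{proof}

\section{Proof of Theorem~\ref{thm:ring}}\label{sec:ring}

Let \eqref{eq:pres} be cycle-free. Put $F=K[\Omega^*]$ and $R=K[S]=F/J$, where $J$ is the ideal generated by the elements $u_r-v_r$. By symmetry, for coherency it suffices to consider right modules. Unadorned tensor products are over $K$.

An $R$-module $Q$ is {\em stably free} if $Q\oplus R^i\cong R^j$ for some finite $i,j$, and we then put $\rk Q=j-i$. Regard $K$ as an $R$-module on which all letters act as zero. Then $\rk Q=\dim(Q\otimes_RK)$, so the rank is well defined and non-negative. The kernel of a surjection $Q\to Q'$ of stably free modules is stably free of rank $\rk Q-\rk Q'$.

For $s,s'\in S$ write $s\prec s'$ if $s'=ws$ for some non-empty word $w$. This is a strict partial order, since $S$ is right cancellative and no non-empty word represents $1$.

Let $L$ be an $F$-module. For $l\in L$ and $x\in\Omega$, write $[l]_x$ for the element $l\otimes1$ in the $x$-summand of $\bigoplus_{x\in\Omega}L\otimes F$. There is a standard exact sequence
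\begin{equation}\label{eq:standard}
0\longrightarrow\bigoplus_{x\in\Omega}L\otimes F\overset{\partial}{\longrightarrow}L\otimes F\longrightarrow L\longrightarrow0,\qquad \partial[l]_x=l\otimes x-lx\otimes 1 .
\end{equation}
Injectivity of $\partial$ is seen by looking at the longest words that occur. Exactness in the middle follows from the identity
\[
\partial D(l,w)=l\otimes w-lw\otimes1,\qquad\text{where}\quad D(l,w)=\sum_{w=w'xw''}[lw']_x\,w''
\]
and the sum runs over all occurrences of letters in the word $w$. We put
\[
\zeta_r(l)=D(l,u_r)-D(l,v_r).
\]
Applying $-\otimes_FR$ to $\partial$ gives a map $\partial_R:\bigoplus_xL\otimes R\to L\otimes R$, and we keep the notation $[l]_x$ and $\zeta_r(l)$ for the images of these elements. If $lu_r=lv_r$, then $\partial\zeta_r(l)=l\otimes(u_r-v_r)$, and so $\partial_R\zeta_r(l)=0$.

\begin{Lem}\label{lem:basic}
{\rm (i)} A stably free $R$-module of rank $0$ is zero.

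{\rm (ii)} The kernel of any homomorphism between free $R$-modules is projective.
\end{Lem}

\begin{proof}
(i) Such a module is the image of an idempotent matrix $E$ that becomes zero when all letters are sent to zero. If $\xi=E\xi$ is a non-zero column, then every element of $S$ occurring in $\xi$ lies strictly above another such element in the order $\prec$. This is impossible in a finite set.

(ii) It suffices to show that every $R$-module $L$ has a free resolution
\[
0\longrightarrow\bigoplus_{r\in I}L\otimes R\overset{\zeta}{\longrightarrow}\bigoplus_{x\in\Omega}L\otimes R\overset{\partial_R}{\longrightarrow}L\otimes R\longrightarrow L\longrightarrow 0,
\]
where $\zeta$ sends $l\otimes s$ in the $r$-summand to $\zeta_r(l)s$. We know that $\coker\partial_R=L$ and $\partial_R\zeta=0$. An element of $\ker\partial_R$ lifts to some $\xi$ with $\partial\xi\in L\otimes J$. This space is spanned by the elements
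\[
l\otimes w(u_r-v_r)w'=\partial\bigl(D(l,w)(u_r-v_r)w'+\zeta_r(lw)w'\bigr).
\]
Since $\partial$ is injective and the first summand in the bracket vanishes over $R$, we obtain $\ker\partial_R=\im\zeta$.

To see that $\zeta$ is injective, consider a sum $\sum\zeta_r(l_{r,s})s$ over a non-empty finite set of pairs $(r,s)\in I\times S$, with all $l_{r,s}\neq0$. For $t\in S$, give $[l]_xt$ the {\em weight} $xt\in S$. In $\zeta_r(l)s$, the two terms coming from the first letters of $u_r$ and $v_r$ have weight $u_rs$, and all other terms have weight $\prec u_rs$. Let $g$ be maximal among the elements $u_rs$ that occur. The terms of weight $g$ then come from the first letters, for those pairs with $u_rs=g$. By left cancellativity these pairs have distinct indices $r$. Let $x$ be a leaf of this set of edges of the left graph. The $x$-summand contains exactly one term of weight $g$, and that term is non-zero. Hence the sum is non-zero.
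\end{proof}

The following notion takes over the role of the approximations of Section~\ref{sec:main}.

\begin{Def}\label{def:frame}
A {\em frame} $\mathcal V$ in an $F$-module $L$ consists of a finite-dimensional subspace $V$ of $L$ and subspaces $V_x$ $(x\in\Omega)$ and $W_r$ $(r\in I)$ of $V$, all but finitely many of them zero, such that
\begin{itemize}
\item[(a)] $V_xx\subseteq V$ and $W_r(u_r-v_r)=0$ for all $x$ and $r$;
\item[(b)] $W_rw\subseteq V_x$ whenever $wx$ is a prefix of $u_r$ or of $v_r$.
\end{itemize}
We put
\[
\chi(\mathcal V)=\dim V-\sum_x\dim V_x+\sum_r\dim W_r,
\]
and we write $C(\mathcal V)$ for the cokernel of $\partial_R:\bigoplus_xV_x\otimes R\to V\otimes R$.
\end{Def}

\begin{Lem}\label{lem:frame}
For every frame $\mathcal V$, some quotient of the $R$-module $C(\mathcal V)$ has a finite presentation with $g$ generators and $h$ relations, where $g-h\geq\chi(\mathcal V)$.
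\end{Lem}

\begin{proof}
We use induction on $\sum_r\dim W_r$. Let $U_x\subseteq V_x$ be the sum of all the spaces $W_rw$ appearing in (b) for the letter $x$, and let $U=\sum_xU_x$. Thus $W_rw\subseteq U$ for every proper prefix $w$ of $u_r$ or $v_r$.

Suppose first that $W_ru_r\subseteq U$ for all $r$; this includes the case where all $W_r$ are zero. Then $U_xx\subseteq U$ for all $x$. Consider the linear maps
\[
\bigoplus_rW_r\longrightarrow\bigoplus_xU_x\longrightarrow U.
\]
The first sends $l\in W_r$ to the vector with entry $l$ at the first letter of $u_r$ and entry $-l$ at the first letter of $v_r$. The second adds up the entries. The composite is zero and the second map is onto. The first is injective, as one sees at a leaf, in the left graph, of the support of a non-zero vector. Hence
\[
\dim U+\sum_r\dim W_r\leq\sum_x\dim U_x .
\]
Now $\partial_R$ induces a map $\bigoplus_x(V_x/U_x)\otimes R\to(V/U)\otimes R$. Its cokernel is a quotient of $C(\mathcal V)$, and the inequality gives $\dim V/U-\sum_x\dim V_x/U_x\geq\chi(\mathcal V)$, as required.

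Otherwise there is a linear form $\mu$ on $V$ that vanishes on $U$ and for which the finite set $I'=\{r:\mu(W_ru_r)\neq0\}$ is non-empty. Let $x$ be a leaf of $I'$ in the right graph, and let $r$ be the edge of $I'$ incident with it. Interchanging $u_r$ and $v_r$ if necessary, write $u_r=ux$. Form $\mathcal V'$ by replacing the two spaces $V_x$ and $W_r$ with their hyperplanes
\[
V_x'=\{l\in V_x:\mu(lx)=0\},\qquad W_r'=\{l\in W_r:\mu(lu_r)=0\}.
\]
Clearly $W_r'u\subseteq V_x'$. Consider any other occurrence of $x$ in the relations, given by a prefix $wx$ of $u_q$ or $v_q$. Either $wx$ is a proper prefix, so that $W_qwx\subseteq U$, or it is the whole word, in which case $q\notin I'$. In both cases
\begin{equation}\label{eq:other}
W_qw\subseteq V_x'.
\end{equation}
So $\mathcal V'$ is a frame, and $\chi(\mathcal V')=\chi(\mathcal V)$.

Choose $l\in W_r\setminus W_r'$, so that $V_x=V_x'\oplus Klu$. By \eqref{eq:other}, the element $\zeta_r(l)-[lu]_x$ lies in the domain of the map defining $C(\mathcal V')$. Since $\partial_R\zeta_r(l)=0$, the image of that map contains $\partial_R[lu]_x$. Hence $C(\mathcal V')=C(\mathcal V)$, and the inductive hypothesis applies.
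\end{proof}

From this we deduce a form of Sylvester's law of nullity.

\begin{Lem}\label{lem:nullity}
Let $Q$ be stably free, let $\alpha:Q\to R^n$ be a homomorphism, and let $M$ be a finitely generated submodule of $\ker\alpha$. Then there are stably free modules $Q_1$ and $Q_2$ with $\rk Q_1+\rk Q_2\leq\rk Q$ such that
\begin{itemize}
\item[(i)] some homomorphism $\gamma:Q_1\to Q$ satisfies $M\subseteq\im\gamma\subseteq\ker\alpha$;
\item[(ii)] $\alpha$ factors through $Q_2$.
\end{itemize}
\end{Lem}

\begin{proof}
We first reduce to the case where $Q$ is free. Choose $t$ with $Q\oplus R^t$ free. The map $\alpha\oplus1:Q\oplus R^t\to R^n\oplus R^t$ has the same kernel as $\alpha$. If it factors through a stably free module $Q_2'$, then the resulting map $Q_2'\to R^t$ is onto. Its kernel is stably free of rank $\rk Q_2'-t$, and $\alpha$ factors through this kernel. So the assertion for $\alpha\oplus1$ implies that for $\alpha$, and we may take $Q=R^m$.

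Lift $\alpha$ to $\tilde\alpha:F^m\to F^n$, and lift a finite generating set of $M$ to $F^m$. The images of these lifts under $\tilde\alpha$ have all their entries in $J$. They therefore lie in $\sum_{(z,r)\in Z}z(u_r-v_r)F$ for some finite set $Z\subseteq F^n\times I$. Put
\[
N=\im\tilde\alpha+\sum_{(z,r)\in Z}z(u_r-v_r)F,\qquad L=F^n/N,
\]
and write $\bar y$ for the image in $L$ of $y\in F^n$. Note that $L\otimes_FR=\coker\alpha$.

Let $e_1,\dots,e_n$ be the basis of $F^n$. Choose a finite set $\Pi$ of monomials $e_iw$ that contains all the $e_i$ and is closed under taking prefixes. We take $\Pi$ so large that its span contains the columns of $\tilde\alpha$, and contains $zw$ whenever $(z,r)\in Z$ and $w$ is a prefix of $u_r$ or $v_r$. Let $V$ be the image of this span in $L$, and put
\[
V_x=\{l\in V:lx\in V\},\qquad W_r=\operatorname{span}\{\bar z:(z,r)\in Z\}.
\]
We claim that \eqref{eq:standard} restricts to an exact sequence
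\begin{equation}\label{eq:finite}
0\longrightarrow\bigoplus_xV_x\otimes F\overset{\partial}{\longrightarrow}V\otimes F\longrightarrow L\longrightarrow0 .
\end{equation}
The restriction of $\partial$ is injective; let $L'$ be its cokernel. Define $\theta:F^n\to L'$ by sending $e_i$ to the class of $\bar e_i\otimes1$. By induction on length, $\theta(y)$ is the class of $\bar y\otimes1$ for all $y\in\Pi$, and hence for all $y$ in the span of $\Pi$. So $\theta$ is onto and kills the generators of $N$. Its composite with the natural map $L'\to L$ is the quotient map $F^n\to L$. Thus $L'\to L$ is an isomorphism, which proves the claim.

By \eqref{eq:finite} and Schanuel's lemma,
\[
N\oplus(V\otimes F)\cong F^n\oplus\bigoplus_xV_x\otimes F.
\]
Since $N$ is finitely generated, only finitely many $V_x$ are non-zero. So we have a frame $\mathcal V$, and $C(\mathcal V)\cong\coker\alpha$ by \eqref{eq:finite}. Moreover, the $R$-module $N/NJ$ is stably free of rank $n-\dim V+\sum_x\dim V_x$.

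Let $N_0$ be the submodule of $N/NJ$ generated by the classes of the elements $z(u_r-v_r)$ with $(z,r)\in Z$. As $N(u_r-v_r)\subseteq NJ$, for fixed $r$ these classes satisfy every $K$-linear relation that the corresponding $\bar z$ satisfy. Hence there is a surjection $R^c\to N_0$, where $c=\sum_r\dim W_r$. Combining it with the map induced by $\tilde\alpha$ gives a surjection
\[
\eta:R^m\oplus R^c\longrightarrow N/NJ .
\]
Its kernel $Q_1$ is stably free of rank $m-n+\chi(\mathcal V)$. Let $\gamma:Q_1\to R^m$ be the projection. The composite of $\eta$ with the natural map $N/NJ\to R^n$ is $(\alpha,0)$, so $\im\gamma\subseteq\ker\alpha$. By the choice of $Z$ we have $\eta(M\oplus 0)\subseteq N_0=\eta(0\oplus R^c)$, so $M\subseteq\im\gamma$. This proves (i).

By Lemma~\ref{lem:frame}, $\coker\alpha$ maps onto the cokernel of some $\delta:R^h\to R^g$ with $g-h\geq\chi(\mathcal V)$. Lift the surjection $R^n\to\coker\delta$ to a map $\lambda:R^n\to R^g$. Then $(\lambda,\delta):R^n\oplus R^h\to R^g$ is onto, so its kernel $Q_2$ is stably free of rank $n+h-g\leq n-\chi(\mathcal V)$. The projection $Q_2\to R^n$ has as its image the kernel of $R^n\to\coker\delta$, which contains $\im\alpha$. Since $R^m$ is free, (ii) follows. Finally, $\rk Q_1+\rk Q_2\leq m$.
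\end{proof}

\begin{Lem}\label{lem:kernel}
The kernel $P$ of any homomorphism $R^m\to R$ is finitely generated.
\end{Lem}

\begin{proof}
For a finitely generated submodule $M$ of $P$, let $\nu(M)$ be the least rank of a stably free module that has a homomorphism to $P$ whose image contains $M$. By Lemma~\ref{lem:nullity} we have $\nu(M)\leq m$. Fix $M$ with $\nu(M)$ as large as possible. We claim that any homomorphism $\phi:P\to R$ that vanishes on $M$ is zero.

Let $y\in P$. Since $\nu(M+yR)\leq\nu(M)$, there is a stably free module $Q$ with $\rk Q\leq\nu(M)$ and a map $\iota:Q\to P$ whose image contains $M+yR$. Choose a finitely generated submodule $M'$ of $Q$ with $\iota(M')=M$, and apply Lemma~\ref{lem:nullity} to $\phi\iota$ and $M'$. The image of $\iota\gamma:Q_1\to P$ contains $M$, so $\rk Q_1\geq\nu(M)\geq\rk Q$. Hence $\rk Q_2=0$, and $Q_2=0$ by Lemma~\ref{lem:basic}(i). Thus $\phi\iota=0$, and in particular $\phi(y)=0$. This proves the claim.

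By Lemma~\ref{lem:basic}(ii), $P$ is a direct summand of a free module. All but finitely many of the coordinate functions of this free module vanish on $M$, and hence on $P$. So $P$ is a direct summand of a finitely generated free module.
\end{proof}

Lemma~\ref{lem:kernel} says that $R$ is right coherent. For the embedding we use a theorem of Cohn and Schofield \cite{CS}. The {\em inner rank} $\rho(\alpha)$ of a matrix $\alpha$ is the least $j$ such that $\alpha$ factors through $R^j$, and its {\em stable rank} is $\rho^*(\alpha)=\inf_t(\rho(\alpha\oplus1_t)-t)$. Their theorem states that a non-zero ring embeds in a division ring, indeed has a universal field of fractions, provided that
\begin{itemize}
\item every square matrix with a one-sided inverse is invertible, and
\item $\rho^*(\alpha)+\rho^*(\alpha')\leq m$ whenever $\alpha\alpha'=0$ and $\alpha$ has $m$ columns.
\end{itemize}
The first condition holds in $R$ by Lemma~\ref{lem:basic}(i), since the kernel of a surjection $R^j\to R^j$ is stably free of rank $0$. For the second, apply Lemma~\ref{lem:nullity} with $M=\im\alpha'$. Then $\alpha'$ factors through $Q_1$ and $\alpha$ through $Q_2$, so $\rho^*(\alpha')\leq\rk Q_1$ and $\rho^*(\alpha)\leq\rk Q_2$. This completes the proof of Theorem~\ref{thm:ring}.

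\section{Comments}\label{sec:comments}

Lemma~\ref{lem:prefix} and its dual show that every {\em special} monoid, that is, every monoid defined by relations of the form $w=1$, is coherent. In this case the track has no edges. Thus Lemma~\ref{lem:criterion} alone gives a common proof that groups and free monoids are coherent.

If $K[S]$ is right coherent, then so is $S$. Indeed, let $B$ be a finitely generated subact of a finitely presented act $A$. Then $K[B]$ is a finitely generated submodule of the finitely presented module $K[A]$, and so is finitely presented. Hence finitely many of the relations of $B$ suffice to define $K[B]$, and the same relations then define $B$. This gives a second proof of Theorem~\ref{thm:main} for presentations that are cycle-free on both sides.

The full theorem cannot be reached in this way. The presentation
\[
S=\langle x,y,z\mid xy=y,\ xz=zx\rangle
\]
is left cycle-free, so $S$ is right coherent. The relations preserve the number of letters $z$ before the first $y$, and so
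\[
K[S]=K[x,z]\oplus\bigoplus_{n\geq0}z^nyK[S].
\]
Left multiplication by $x-1$ is injective on the polynomial ring $K[x,z]$ and is zero on the other summands. The right annihilator of $x-1$ is therefore not finitely generated, and $K[S]$ is not right coherent.

Two questions are left open. Theorem~\ref{thm:one} does not say which one-relation monoids are right coherent when $u$ and $v$ begin with the same letter and neither is a prefix of the other. Also, the theorem of Choo, Lam and Luft allows any noetherian coefficient ring, whereas our proof of Theorem~\ref{thm:ring} counts dimensions. We do not know whether $\mathbb Z[S]$ is coherent for every monoid $S$ with a cycle-free presentation.

\end{document}
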